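\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}
\usepackage{enumerate}
\usepackage[letterpaper,margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Splitting a digraph into two $2$-dijoins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a digraph in which every dicut has at least four arcs, we prove that the arcs can be coloured red and blue so that every dicut has at least two arcs of each colour. This settles the first open case, $k=2$, of Kir\'aly's conjecture that a digraph whose dicuts all have size at least $2k$ has two disjoint $k$-dijoins. The previous bound for $k=2$ in general digraphs was twelve, and four is best possible. For larger $k$, we prove the conjecture when no cut separating a source component from a sink component has size between $4$ and $2k-1$.
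\end{abstract}

\section{Introduction}

Let $D=(V,A)$ be a finite digraph, possibly with parallel arcs. For $U\subseteq V$, write $\delta^+(U)$ and $\delta^-(U)$ for the sets of arcs leaving and entering $U$, and $\delta(U)$ for their union. We call $U$ \emph{closed} if $\emptyset\neq U\subsetneq V$ and $\delta^-(U)=\emptyset$; in that case $\delta(U)$ is a \emph{dicut}. A \emph{$k$-dijoin} is an arc set that contains at least $k$ arcs of every dicut, and a \emph{dijoin} is a $1$-dijoin. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $D=(V,A)$ be a digraph in which every dicut has size at least $4$. Then $A$ can be partitioned into two $2$-dijoins.
\end{theorem}

The number $4$ cannot be lowered, since a dicut must have room for two arcs from each part. By planar duality, the theorem also says that if a planar digraph has no directed cycle of length less than $4$, then its arcs can be $2$-coloured so that every directed cycle has at least two arcs of each colour.

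The problem comes from Woodall's conjecture~\cite{Woodall}, which predicts $\tau$ pairwise disjoint dijoins whenever every dicut has size at least $\tau$. A union of $k$ disjoint dijoins is a $k$-dijoin, so this conjecture would imply the following two statements for such a digraph.
\begin{enumerate}[(A)]
\item There are two disjoint $\lfloor \tau/2\rfloor$-dijoins.
\item For each $k\in\{1,\dots,\tau-1\}$, the arcs can be partitioned into a $k$-dijoin and a $(\tau-k)$-dijoin.
\end{enumerate}
Statement (A) was conjectured by Kir\'aly~\cite{Kiraly}, who approached it through pairings for crossing families of odd sets; we follow the formulation in~\cite{CLR}. Statement (B) is studied in~\cite{ACZl,ACZa}.

Abdi, Cornu\'ejols and Zlatin~\cite{ACZl} proved (B) for $k=1$, and thereby both statements for $\tau\leq 3$. Abdi, Cornu\'ejols and Zambelli~\cite{ACZa} proved (B) for all $k$ when the underlying undirected graph is $\tau$-edge-connected. Without a connectivity assumption, Cornu\'ejols, Liu and Ravi~\cite{CLR} used nowhere-zero $6$-flows to obtain two disjoint $\lfloor\tau/6\rfloor$-dijoins. Their result gives two disjoint $2$-dijoins once $\tau\geq 12$, and to our knowledge no smaller bound has appeared. \cref{thm:main} establishes (A) for all $\tau\leq 5$ and, together with~\cite{ACZl}, (B) for all $\tau\leq 4$.

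We derive \cref{thm:main} from a statement about orientations that applies to every $k\geq 2$. A \emph{re-orientation} of $D$ is a digraph $O$ obtained by reversing some of the arcs of $D$. We say that $O$ is \emph{$k$-good} if it is strongly connected and, for every closed set $U$ of $D$, at least $k$ arcs of $O$ enter $U$ and at least $k$ arcs of $O$ leave $U$. A cut $\delta(X)$ is \emph{separating} if $U\subseteq X\subseteq U'$ for some closed sets $U,U'$. Equivalently, $X$ contains a source component of $D$ and avoids a sink component, where components are strongly connected components.

\begin{theorem}\label{thm:orientation}
Let $k\geq 2$ be an integer, and let $D$ be a digraph in which every dicut has size at least $2k$. Suppose that every separating cut has size at most $3$ or at least $2k$. Then $D$ has a $k$-good re-orientation. In particular, its arcs can be partitioned into two $k$-dijoins.
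\end{theorem}

For $k=2$ the assumption on separating cuts is vacuous. For $k\geq 3$ it is a real restriction, and we do not settle Kir\'aly's conjecture in full.

The proof relies on the well-balanced orientation theorem of Nash-Williams~\cite{NW}. That theorem is not enough by itself, because a large dicut need not separate any two highly connected vertices. For example, join two directed $4$-cycles by a perfect matching directed from the first cycle to the second. The matching is the only dicut. As all degrees are $3$, reversing a single matching arc gives a well-balanced orientation, and it is not $2$-good. We deal with this by first contracting directed cycles and decomposing along cuts of size at most $3$. Reductions of this kind are familiar from work on Woodall's conjecture, see for instance~\cite{Schrijver-note}. The main point here is that the decomposition also keeps $k$ arcs in each direction on the dicuts that cross the small cut.

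\cref{sec:prelim} collects the facts about orientations that we need. We prove \cref{thm:orientation} in \cref{sec:proof-orientation} and deduce \cref{thm:main} in \cref{sec:proof-main}. \cref{sec:four} explains why the argument stops at cuts of size four, and \cref{sec:questions} poses two questions.

\section{Preliminaries}\label{sec:prelim}

Loops belong to no cut, so we assume there are none. The symbols $\delta,\delta^+,\delta^-$ and the word `closed' always refer to $D$. For a re-orientation $O$, we write $\rho_O(W)$ for the number of arcs of $O$ entering $W$. This function is submodular:
\begin{equation}\label{eq:submodular}
\rho_O(W)+\rho_O(X)\geq \rho_O(W\cap X)+\rho_O(W\cup X)\qquad\forall\, W,X\subseteq V.
\end{equation}

\paragraph{Contraction.}
A set $W$ \emph{splits} a set $Z$ if both $Z\cap W$ and $Z\setminus W$ are nonempty. For nonempty $Z\subseteq V$, the digraph $D/Z$ arises by identifying $Z$ to one vertex and deleting the arcs inside $Z$. The vertex subsets of $D/Z$ correspond to the subsets of $V$ that do not split $Z$, and corresponding sets have the same entering and leaving arcs. Hence every dicut of $D/Z$ is a dicut of $D$, and every separating cut of $D/Z$ is a separating cut of $D$. In particular, the hypotheses of \cref{thm:orientation} pass from $D$ to $D/Z$.

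\paragraph{Well-balanced orientations.}
For distinct vertices $u,v$ of a graph $G$, let $\lambda_G(u,v)$ be the minimum size of a cut with $u$ and $v$ on different sides.

\begin{theorem}[Nash-Williams~\cite{NW}]\label{thm:NW}
Every finite multigraph $G$ has an orientation that contains, for each ordered pair $u,v$ of distinct vertices, at least $\lfloor\lambda_G(u,v)/2\rfloor$ arc-disjoint directed paths from $u$ to $v$.
\end{theorem}

\paragraph{Vertices of small degree.}
Two operations turn a $k$-good re-orientation into another one. The first is reversing all arcs, since the definition is symmetric. The second is reversing a directed cycle: a directed cycle enters each vertex set as often as it leaves it, so no value $\rho_O(W)$ changes. Together they let us fix the orientation at a vertex of degree at most $3$.

\begin{lemma}\label{lem:vertex}
Let $z$ be a vertex of $D$ of degree at most $3$ that has both an incoming and an outgoing arc. If $D$ has a $k$-good re-orientation, then it has one in which no arc incident with $z$ is reversed.
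\end{lemma}

\begin{proof}
In $D$, the vertex $z$ has exactly one incoming arc or exactly one outgoing arc. The two cases are symmetric, so suppose that $e$ is the only incoming arc. Let $O$ be a $k$-good re-orientation. As $O$ is strongly connected, $z$ has in-degree one or out-degree one in $O$. After reversing all of $O$ if necessary, exactly one arc $f$ enters $z$ in $O$.

If $f=e$, we are done. Otherwise $e$ leaves $z$ in $O$. By strong connectivity it lies on a directed cycle of $O$, and this cycle must enter $z$ through $f$. After we reverse the cycle, $e$ is the only arc entering $z$.
\end{proof}

\section{Proof of \cref{thm:orientation}}\label{sec:proof-orientation}

Fix $k\geq 2$ and let $D=(V,A)$ satisfy the hypotheses. A cut with at most one arc would be a dicut, so every cut has at least two arcs. We construct a $k$-good re-orientation by induction on $|V|$, the case $|V|=1$ being trivial. There are three steps, of which the second is the heart of the proof.

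\begin{enumerate}
\item \emph{Suppose that $D$ has a directed cycle $C$.} By induction, $D/V(C)$ has a $k$-good re-orientation. Extend it to a re-orientation $O$ of $D$ by keeping the direction of every arc inside $V(C)$.

A set that splits $V(C)$ is entered by an arc of $C$. Every other nonempty proper subset of $V$ corresponds to a set of $D/V(C)$, and so is also entered by an arc of $O$. Thus $O$ is strongly connected. A closed set cannot split $V(C)$, so it corresponds to a closed set of $D/V(C)$ and has at least $k$ arcs of $O$ in each direction. Hence $O$ is $k$-good.

\item \emph{Suppose that $|\delta(X)|\leq 3$ for some set $X$ with $2\leq|X|\leq|V|-2$.} Since $2k\geq 4$, this cut is not a dicut. Replacing $X$ by its complement if necessary, we may therefore assume that
\[
\delta^-(X)=\{b\}\qquad\text{and}\qquad 1\leq|\delta^+(X)|\leq 2.
\]
Both $D/X$ and $D/(V\setminus X)$ have fewer vertices than $D$, so both have $k$-good re-orientations. By \cref{lem:vertex}, applied to the two contracted vertices, we can choose them so that neither reverses an arc of $\delta(X)$. They then combine into a re-orientation $O$ of $D$ in which $b$ is the only arc entering $X$. We show that $O$ is $k$-good. Write $\rho=\rho_O$.

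Let $\emptyset\neq W\subsetneq V$. If $W$ fails to split one of $X$ and $V\setminus X$, then it corresponds to a set in one of the two contractions. For such a set,
\begin{equation}\label{eq:known}
\rho(W)\geq 1,\qquad\text{and}\qquad \rho(W)\geq k\ \text{ if $W$ or $V\setminus W$ is closed.}
\end{equation}
If $W$ splits both $X$ and $V\setminus X$, then \eqref{eq:known} applies to $W\cap X$ and to $W\cup X$. Moreover, \eqref{eq:submodular} and $\rho(X)=1$ give
\begin{equation}\label{eq:cross}
\rho(W)\geq\rho(W\cap X)+\rho(W\cup X)-1.
\end{equation}
It follows that $\rho(W)\geq 1$ in all cases, so $O$ is strongly connected.

It remains to treat a closed set $U$ that splits both $X$ and $V\setminus X$. The four sets
\[
P\coloneqq U\cap X,\qquad Q\coloneqq X\setminus U,\qquad R\coloneqq U\setminus X,\qquad S\coloneqq V\setminus(U\cup X)
\]
are nonempty, and \eqref{eq:known} applies to each of them and to their complements. Since $U=P\cup R$ is closed, $D$ has no arc from $Q\cup S$ to $P\cup R$. The head of $b$ lies in $Q$ or in $P$, and we have the following.
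\begin{enumerate}[(i)]
\item If the head of $b$ is in $Q$, then $P$ is closed. Indeed, an arc of $D$ entering $P$ would come from $R$, so it would be $b$.
\item If the head of $b$ is in $P$, then $V\setminus S$ is closed. Indeed, an arc of $D$ leaving $S$ would go to $Q$, so it would be $b$.
\end{enumerate}

\emph{At least $k$ arcs of $O$ enter $U$.} By (i) and (ii), one of $U\cap X=P$ and $U\cup X=V\setminus S$ is closed. So \eqref{eq:known} and \eqref{eq:cross} yield $\rho(U)\geq k+1-1=k$.

\emph{At least $k$ arcs of $O$ leave $U$.} Inequality \eqref{eq:cross} for $W=V\setminus U$ reads
\[
\rho(V\setminus U)\geq\rho(Q)+\rho(V\setminus R)-1.
\]
If $D$ has no arc from $Q$ to $S$, then $V\setminus Q$ is closed. If $D$ has no arc from $P$ to $R$, then $R$ is closed. In either case the right-hand side is at least $k$ by \eqref{eq:known}.

We may thus assume that $D$ has an arc $a_1$ from $P$ to $R$ and an arc $a_2$ from $Q$ to $S$. Then $\delta(X)=\{a_1,a_2,b\}$, and these three arcs have the same direction in $O$ as in $D$. Let $\alpha$ be the number of arcs of $O$ from $P$ to $Q$, and let $\beta$ be the number of arcs of $O$ from $R$ to $S$.

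In case (i), the arcs of $O$ leaving $P$ are $a_1$ and the $\alpha$ arcs to $Q$. As $P$ is closed, $\alpha+1\geq k$. Some arc of $O$ leaves $R$. It does not go to $P$, because the only arc entering $X$ has its head in $Q$, so it leaves $U$. Together with the $\alpha$ arcs from $P$ to $Q$, this gives $\rho(V\setminus U)\geq\alpha+1\geq k$.

In case (ii), the arcs of $O$ entering $S$ are $a_2$ and the $\beta$ arcs from $R$. As $V\setminus S$ is closed, $\beta+1\geq k$. Some arc of $O$ enters $Q$. It comes from $P$, because the only arc entering $X$ has its head in $P$. Hence $\alpha\geq 1$, and $\rho(V\setminus U)\geq\alpha+\beta\geq k$.

This shows that $O$ is $k$-good.

\item \emph{Suppose that neither of the previous steps applies.} Then $D$ is acyclic, and $|\delta(X)|\geq 4$ whenever $2\leq |X|\leq|V|-2$. Let $G$ be the underlying undirected graph of $D$, and let $O$ be an orientation of $G$ as in \cref{thm:NW}. Since $G$ is $2$-edge-connected, $O$ is strongly connected.

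Let $U$ be a closed set. As $D$ is acyclic and no arc enters $U$, there is a source $s$ of $D$ in $U$ and a sink $t$ of $D$ in $V\setminus U$. We claim that $\lambda_G(s,t)\geq 2k$. Take any $X$ with $s\in X$ and $t\notin X$. If $X=\{s\}$ or $X=V\setminus\{t\}$, then $\delta(X)$ is a dicut, so it has size at least $2k$. Otherwise $2\leq|X|\leq|V|-2$, and so $|\delta(X)|\geq 4$. This cut is separating, because $\{s\}\subseteq X\subseteq V\setminus\{t\}$. By hypothesis its size is then at least $2k$, which proves the claim.

Consequently $O$ contains $k$ arc-disjoint paths from $s$ to $t$, and also $k$ arc-disjoint paths from $t$ to $s$. So at least $k$ arcs of $O$ leave $U$ and at least $k$ enter it, and $O$ is $k$-good.
\end{enumerate}

Finally, let $O$ be a $k$-good re-orientation, and let $J\subseteq A$ be the set of arcs that it reverses. If $U$ is closed, then all arcs of $\delta(U)$ leave $U$ in $D$. Therefore
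\[
|\delta(U)\cap J|=\rho_O(U)\geq k\qquad\text{and}\qquad|\delta(U)\setminus J|=\rho_O(V\setminus U)\geq k.
\]
Thus $J$ and $A\setminus J$ are $k$-dijoins. \qed

\section{Proof of \cref{thm:main}}\label{sec:proof-main}

Suppose that every dicut of $D$ has size at least $4$. Every cut has size at most $3$ or at least $4$, so \cref{thm:orientation} applies with $k=2$ and partitions $A$ into two $2$-dijoins. \qed

\medskip

The partition has an additional property: reversing either part makes $D$ strongly connected. It can also be found in polynomial time. A cut as in step 2 is found by trying all sets of at most three arcs, and a well-balanced orientation can be computed in polynomial time~\cite{Gabow}. Step 2 replaces a digraph on $n$ vertices by two digraphs on $n_1,n_2\geq 3$ vertices with $(n_1-2)+(n_2-2)=n-2$, and step 1 decreases the number of vertices. So only $O(|V|)$ subproblems arise.

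\section{The case of cuts of size four}\label{sec:four}

Steps 1 and 2 work for every $k\geq 2$ and make no use of the assumption on separating cuts. Hence, if some digraph with all dicuts of size at least $2k$ has no $k$-good re-orientation, then a smallest one is acyclic, and each of its cuts of size at most $3$ has a single vertex on one side. By step 3, it also has a source $s$ and a sink $t$ with $4\leq\lambda_G(s,t)\leq 2k-1$.

To reach $k=3$ along these lines, one would have to decompose along cuts of size $4$ and $5$. The gluing in step 2 already fails for size $4$. Take four vertices $x_1,x_2,y_1,y_2$, with $k$ parallel arcs from $x_1$ to $x_2$, with $k$ parallel arcs from $y_1$ to $y_2$, and with a pair of opposite arcs between $x_i$ and $y_i$ for $i=1,2$. The only closed set is $U=\{x_1,y_1\}$, and its dicut has size $2k$. The set $X=\{x_1,x_2\}$ has $|\delta(X)|=4$, and both $D/X$ and $D/(V\setminus X)$ are strongly connected. Reversing nothing is therefore $k$-good in both contractions, but it leaves $U$ with no entering arc. The reason is that two arcs enter $X$, which allows both $U\cap X$ and $U\cup X$ to be non-closed. An induction across such cuts would have to control more than the dicuts of the two contractions.

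\section{Two questions}\label{sec:questions}

The first question asks whether the assumption on separating cuts can be removed from \cref{thm:orientation}. A positive answer would imply Kir\'aly's conjecture.

\begin{question}
Let $k\geq 3$. Does every digraph whose dicuts all have size at least $2k$ admit a $k$-good re-orientation?
\end{question}

The second question concerns splitting a given subset of the arcs. Schrijver~\cite{Schrijver80} found a $2$-dijoin that cannot be partitioned into two dijoins. Our proof does not decide the next case, since it needs the arcs that are being coloured to be the same arcs that determine the closed sets.

\begin{question}
Can every $4$-dijoin of a digraph be partitioned into two $2$-dijoins?
\end{question}

\begin{thebibliography}{9}

\bibitem{ACZa}
Ahmad Abdi, G\'erard Cornu\'ejols, and Giacomo Zambelli.
\newblock Arc connectivity and submodular flows in digraphs.
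\newblock {\em Combinatorica}, 2024. arXiv:2310.19472.

\bibitem{ACZl}
Ahmad Abdi, G\'erard Cornu\'ejols, and Michael Zlatin.
\newblock On packing dijoins in digraphs and weighted digraphs.
\newblock {\em SIAM Journal on Discrete Mathematics}, 37(4):2417--2461, 2023.

\bibitem{CLR}
G\'erard Cornu\'ejols, Siyue Liu, and R.~Ravi.
\newblock Approximately packing dijoins via nowhere-zero flows.
\newblock In {\em Integer Programming and Combinatorial Optimization}. Springer, 2024. Full version: arXiv:2311.04337.

\bibitem{Gabow}
Harold~N. Gabow.
\newblock Efficient splitting off algorithms for graphs.
\newblock In {\em Proceedings of the 26th ACM Symposium on Theory of Computing}, pages 696--705, 1994.

\bibitem{Kiraly}
Tam\'as Kir\'aly.
\newblock A result on crossing families of odd sets.
\newblock Technical report, Egerv\'ary Research Group, Budapest, 2007.

\bibitem{NW}
C.~St.~J.~A. Nash-Williams.
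\newblock On orientations, connectivity and odd-vertex-pairings in finite graphs.
\newblock {\em Canadian Journal of Mathematics}, 12:555--567, 1960.

\bibitem{Schrijver-note}
Alexander Schrijver.
\newblock Observations on Woodall's conjecture.
\newblock Unpublished note, \url{https://homepages.cwi.nl/~lex/files/woodall.pdf}.

\bibitem{Schrijver80}
Alexander Schrijver.
\newblock A counterexample to a conjecture of Edmonds and Giles.
\newblock {\em Discrete Mathematics}, 32(2):213--214, 1980.

\bibitem{Woodall}
Douglas~R. Woodall.
\newblock Menger and K\"onig systems.
\newblock In {\em Theory and Applications of Graphs}, pages 620--635. Springer, 1978.

\end{thebibliography}

\end{document}
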